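\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\ve}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{\bf The Harnack inequality without waiting time\\ for nonlinear fractional diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a pointwise Harnack inequality for local weak solutions of $\partial_t(|u|^{q-1}u)+\cL u=0$, where $\cL$ is a fractional $p$-Laplacian with measurable kernel. This class contains the fractional porous medium, fast diffusion and $p$-Laplacian evolution equations. The inequality holds for all $0<s<1$, $p>1$ and $m=(p-1)/q>m_c=(N-sp)_+/N$, and the last restriction cannot be relaxed even for $p=2$. No waiting time is needed, unlike in the inequalities of Moser and DiBenedetto for $s=1$. The main tool is a lower bound for supersolutions by the time integral of their tail, which develops an estimate of Stan and V\'azquez. As an application we obtain two-sided bounds of Barenblatt type for measurable kernels.
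\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the nonlinear and nonlocal diffusion equation
\begin{equation}\label{eq}
\partial_t(|u|^{q-1}u)+\cL u=0,
\end{equation}
where
$$
\cL u(x,t)={\rm P.V.}\int_{\RN}|u(x,t)-u(y,t)|^{p-2}\big(u(x,t)-u(y,t)\big)K(x,y,t)\,dy,
$$
with $N\ge1$, $p>1$ and $q>0$. The kernel is measurable, symmetric in $x$ and $y$, and for some $s\in(0,1)$ and $\Lambda\ge1$ it satisfies
\begin{equation}\label{kernel}
\Lambda^{-1}|x-y|^{-N-sp}\le K(x,y,t)\le\Lambda|x-y|^{-N-sp}.
\end{equation}
The choice $q=1$ gives the fractional $p$-Laplacian evolution equation. For $p=2$ and $u\ge0$, the density $\varrho=u^q$ solves $\varrho_t+\cL\varrho^m=0$ with $m=1/q$, which is the Fractional Porous Medium Equation (FPME) when $\cL=(-\Delta)^s$. Our question is whether the value of a nonnegative solution at one point bounds it from below at nearby points. The answer and its proof are governed by the exponents
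$$
m=\frac{p-1}{q},\qquad m_c=\frac{(N-sp)_+}{N},\qquad m_1=\frac{N}{N+sp}.
$$

\noindent{\bf 1.1. Perspective. The waiting time.} For linear parabolic equations in divergence form with measurable coefficients, Moser \cite{Moser} proved that nonnegative solutions satisfy $u(x_0,t_0)\le C\inf_{B_r(x_0)}u(\cdot,t_0+r^2)$. For degenerate equations the delay has to depend on the solution. The right form was found by DiBenedetto \cite{DB}; for the $p$-Laplacian with $p>2$ it reads
$$
u(x_0,t_0)\le C\inf_{B_r(x_0)}u\big(\cdot,\,t_0+c\,u(x_0,t_0)^{2-p}r^p\big).
$$
DiBenedetto, Gianazza and Vespri \cite{DGV1} extended it to equations of $p$-Laplacian and porous medium type with measurable coefficients; see also \cite{Kuusi}. In the singular range $2N/(N+1)<p<2$ they showed that the delay can be dropped \cite{DGV2}.

When $m\ge1$ the delay is necessary for $\partial_tu^q=\Delta_pu$. This is seen on the traveling waves $e^{t-x_1}$ if $m=1$, and $c\,(t-x_1)_+^{(p-1)/(p-1-q)}$ if $m>1$.

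\medskip

\noindent{\bf 1.2. Nonlocal equations.} In the linear case $p=2$, $q=1$, Harnack inequalities with a waiting time were first obtained by probabilistic methods \cite{BL,CK}. Kassmann and Weidner \cite{KW} proved the result for local weak solutions and time-dependent kernels. For solutions in the whole space the waiting time was removed in \cite{BSV} for the fractional Laplacian, and by Liao and Weidner \cite{LW} for measurable kernels. The stationary case of \eqref{eq} is settled in \cite{DKP,Cozzi}. For Harnack estimates in the homogeneous case $m=1$, where the cylinders do not depend on the solution, see \cite{Prasad,CN}.

Less is known when $m\ne1$. For the model kernels there are lower bounds for solutions of the Cauchy problem \cite{BV,SV}, and sharp estimates for the Barenblatt solutions \cite{V1,V2}. For local solutions there are results on boundedness and continuity \cite{Str,Liao1,Liao2,DF}. More recently, Cassanello, Ciani and Iannizzotto \cite{CCI} obtained integral Harnack estimates for singular fractional diffusion. Cassanello, De Filippis and Stanko \cite{CDS} obtained an integral Harnack inequality and expansion of positivity for the porous medium model. To our knowledge, the pointwise Harnack inequality for local solutions has remained open for $m\neq1$.

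\medskip

\noindent{\bf 1.3. Main results.} We call $N,s,p,q,\Lambda$ the data. Solutions are understood in the weak sense of Section \ref{sec.sol}, and suprema and infima in space are essential ones. We use the tails
\begin{equation}\label{tail}
T_\pm(t;x_0,r)=\int_{\RN}\frac{u_\pm(y,t)^{p-1}}{(r+|y-x_0|)^{N+sp}}\,dy .
\end{equation}
Note that the integral includes the ball $B_r(x_0)$.

\begin{theorem}[Harnack inequality]\label{thm.H}
Let $m>m_c$. There exist $C>1$ and $\delta\in(0,1]$, depending only on the data, with the following property. Let $\lambda,r>0$, $\tau=\lambda^{q+1-p}r^{sp}$ and $t_0\le t_1\le t_0+\delta\tau$. Let $u$ be a solution of \eqref{eq} in $B_{2r}(x_0)\times[t_0-\tau,t_1]$, nonnegative in this cylinder. If $\sup_{B_r(x_0)}u(\cdot,t_0)\ge\lambda$, then
\begin{equation}\label{H}
\lambda\le C\inf_{B_r(x_0)}u(\cdot,t_1)+C\Big(\int_{t_0-\tau}^{t_1}T_-(t;x_0,r)\,dt\Big)^{1/q}.
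\end{equation}
If $m>1$ one can take $\delta=1$.
\end{theorem}

In particular, if $u$ is continuous and nonnegative in the whole space, and $u(x_0,t_0)>0$, the choice $\lambda=u(x_0,t_0)$ gives
$$
u(x_0,t_0)\le C\,u(x,t)\qquad\text{for }|x-x_0|<r,\quad 0\le t-t_0\le\delta\,u(x_0,t_0)^{q+1-p}r^{sp},
$$
as long as the equation holds in the corresponding cylinder.

\begin{theorem}[Bounds of Barenblatt type]\label{thm.B}
Let $m>m_1$ and $\beta=1/(N(m-1)+sp)$. Let $u\ge0$ be a solution of \eqref{eq} in $\RN\times[0,t_0]$ such that $u(\cdot,0)$ vanishes outside $B_{R_0}$, and assume that the mass $\int u^q\,dx=M\in(0,\infty)$ is constant in time. If $R=(M^{m-1}t_0)^\beta\ge R_0$, then
$$
\frac{C^{-1}MR^{sp}}{(R+|x|)^{N+sp}}\le u^q(x,t_0)\le\frac{CMR^{sp}}{(R+|x|)^{N+sp}}\qquad\text{for a.e. }x\in\RN,
$$
where $C$ depends only on the data.
\end{theorem}

\noindent{\bf Remarks.} $\bullet$ The value $t_1=t_0$ is allowed in Theorem \ref{thm.H}. Let $u$ be nonnegative in the whole space and solve \eqref{eq} in $B_{2r}\times[t_0-h,t_0]$. Choosing $\lambda$ suitably we get, at the time $t_0$,
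\begin{align*}
\sup_{B_r}u&\le C\inf_{B_r}u+(r^{sp}/h)^{1/(p-1-q)}&&\text{if }m>1,\\
\sup_{B_r}u&\le C\inf_{B_r}u&&\text{if }m=1,\ h\ge r^{sp},\\
\min\Big\{\sup_{B_r}u,\,(h/r^{sp})^{1/(q+1-p)}\Big\}&\le C\inf_{B_r}u&&\text{if }m_c<m<1.
\end{align*}
The first two inequalities are false for $s=1$, because of the traveling waves above.

\noindent$\bullet$ The theorem fails for $0<m\le m_c$, already for the FPME. It also fails for $t_1<t_0$, whatever the values of $p$ and $q$. Both facts are proved in Section \ref{sec.counter}.

\noindent$\bullet$ The tails are only assumed to be integrable in time. We do not assume that $u$ is bounded or continuous.

\noindent$\bullet$ For the model kernels, the profile in Theorem \ref{thm.B} is that of the self-similar solutions of \cite{V1,V2}. Here the equation has no symmetry and no such solutions are available.

\medskip

\noindent{\bf 1.4. Organization of the proofs.} Section \ref{sec.prel} contains an energy inequality for truncations at a level that moves in time. In Section \ref{sec.lower} we use it to show that a large tail forces the solution to be large. In Section \ref{sec.upper} we prove upper estimates. For $m>m_1$ they give the converse statement, and Theorem \ref{thm.H} follows at once. For $m_c<m\le m_1$ a further integrability estimate is needed. The two cases are treated in Section \ref{sec.H}, and Theorem \ref{thm.B} is proved in Section \ref{sec.Cauchy}.

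\medskip

\noindent{\bf 1.5. A lower estimate by the tail.} Our starting point is an idea that Stan and V\'azquez \cite{SV} used to explain exponential propagation in the Fisher-KPP problem. A region where a solution of the FPME is positive acts as a source on all other points, with strength $|x|^{-N-2s}$. Hence the density there grows from zero at least like $t\,|x|^{-N-2s}$. They prove this by comparison with an explicit subsolution. We show that the same mechanism works for every supersolution of \eqref{eq}, with the whole solution acting as the source.

\begin{theorem}\label{thm.L}
Let $p>1$ and $q>0$ be arbitrary. There exist $C_*\ge1$ and $\nu\in(0,1)$, depending only on the data, with the following property. Let $u$ be a supersolution in $B_{2r}(x_0)\times[t_1,t_2]$, nonnegative in this cylinder, and let $\lambda>0$ satisfy
$$
t_2-t_1\le\nu\lambda^{q+1-p}r^{sp},\qquad
\int_{t_1}^{t_2}T_+(t;x_0,r)\,dt\ge C_*\lambda^q,\qquad
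\int_{t_1}^{t_2}T_-(t;x_0,r)\,dt\le\lambda^q .
$$
Then $u(\cdot,t_2)\ge\lambda$ a.e. in $B_r(x_0)$.
\end{theorem}

Explicit subsolutions are of no use for measurable kernels. In their place we run a De Giorgi iteration below a level $k(t)$ that starts from zero and rises at the rate $(k^q)'\sim T_+$. The conclusion holds at the very end of the interval on which the tail is measured, and this is why no waiting time appears.

Several other ingredients come from earlier work. The plan of bounding the solution from both sides by the time integral of the tail is that of the linear theory \cite{KW,LW}. Moving levels were used to absorb integrable tails in \cite{KW,Liao2}. Barriers whose height solves an ODE appear, for equations in nondivergence form, in \cite{Sil}. The interaction between the sets above and below a level was exploited in \cite{CCV,Cozzi}.

\section{Preliminaries}\label{sec.prel}

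The letters $c,C,a$ denote positive constants that may change from line to line. They depend only on the data unless we say otherwise. We put
$$
b(\sigma)=|\sigma|^{q-1}\sigma,\qquad \kappa=sp/N,\qquad T_\pm(t)=T_\pm(t;0,1).
$$

\subsection{Weak solutions and scaling}\label{sec.sol}

The form associated with $\cL$ is
$$
\cE_t(v,\psi)=\iint_{\{v(x)>v(y)\}}(v(x)-v(y))^{p-1}(\psi(x)-\psi(y))K(x,y,t)\,dx\,dy .
$$
Let $\Omega\subset\RN$ be open and let $I$ be a compact interval. A measurable function $u$ on $\RN\times I$ is a \emph{subsolution} in $\Omega\times I$ if
$$
u\in C(I;L^{q+1}_{\rm loc}(\Omega))\cap L^p(I;W^{s,p}_{\rm loc}(\Omega)),\qquad T_\pm\in L^1(I),
$$
and
\begin{equation}\label{weak}
\int\big(b(u(t_2))-b(u(t_1))\big)\psi\,dx+\int_{t_1}^{t_2}\cE_t(u(t),\psi)\,dt\le0
\end{equation}
for all $t_1<t_2$ in $I$ and all $0\le\psi\in W^{s,p}(\RN)\cap L^{q+1}(\RN)$ with compact support in $\Omega$. It is a \emph{supersolution} if $-u$ is a subsolution, and a \emph{solution} if it is both. The usual definition, with test functions that depend on time, implies this one. By continuity in time, a constant bound that holds a.e. in a cylinder holds a.e. on each of its time slices, including the last one.

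The change of variables
\begin{equation}\label{scaling}
\tilde u(x,t)=\mu^{-1}u\big(x_0+rx,\;t_0+\mu^{q+1-p}r^{sp}t\big)
\end{equation}
preserves the class \eqref{eq}--\eqref{kernel}, with the same $\Lambda$. The time integrals of the tails $T_\pm$ of $\tilde u$ equal $\mu^{-q}\int T_\pm(t;x_0,r)\,dt$.

Differential inequalities are understood in integrated form, between any two times. They may be multiplied by nonnegative absolutely continuous functions of time, with the usual product rule. The following chain rule is proved in the Appendix.

\begin{lemma}\label{lem.chain}
Let $\phi\ge0$ be Lipschitz on $\mathbb R$, let $G$ be a primitive of $\phi\,b'$, and let $\zeta\ge0$ be Lipschitz with compact support in $\Omega$. If $u$ is a subsolution and $\phi$ is nondecreasing, then
$$
\frac{d}{dt}\int G(u)\zeta^p\,dx+\cE_t(u,\phi(u)\zeta^p)\le0 .
$$
If $u$ is a supersolution and $\phi$ is nonincreasing, the opposite inequality holds.
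\end{lemma}

\subsection{Energy inequality with a moving level}

Let $1\le R-d<R\le7/4$. By a \emph{cutoff between $B_{R-d}$ and $B_R$} we mean a function $0\le\zeta\le1$ with $\zeta=1$ in $B_{R-d}$, $\zeta=0$ outside $B_{R-d/2}$, and $|\nabla\zeta|\le2/d$.

\begin{lemma}\label{lem.energy}
Let $u$ be a subsolution in $B_2\times I$, let $\zeta$ be such a cutoff, and let $k:I\to\mathbb R$ be absolutely continuous. Put $w=(u-k)_+$ and $G(u,k)=\int_k^u(\sigma-k)_+b'(\sigma)\,d\sigma$. Then
\begin{equation}\label{energy}
\begin{split}
&\frac{d}{dt}\int G(u,k)\zeta^p\,dx+k'\int(b(u)-b(k))_+\zeta^p\,dx\\
&\qquad+\frac1\Lambda\int w(x)\zeta^p(x)\int_{\{u(y)<k\}}\frac{|u(x)-u(y)|^{p-1}}{|x-y|^{N+sp}}\,dy\,dx\\
&\le Cd^{-p}\int_{B_R}w^p\,dx+\Lambda\int w(x)\zeta^p(x)\int_{\{|y|\ge R\}}\frac{w^{p-1}(y)}{|x-y|^{N+sp}}\,dy\,dx .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
$\bullet$ Let $k$ be constant, and apply Lemma \ref{lem.chain} with $\phi(\sigma)=(\sigma-k)_+$. We examine the integrand of $\cE_t(u,w\zeta^p)$ at a pair with $u(x)>u(y)$. It vanishes if $u(x)\le k$. If $u(x)>k\ge u(y)$ it is nonnegative, and these pairs give the third term on the left of \eqref{energy}. If $u(y)>k$, it equals $K$ times
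$$
Z=(w(x)-w(y))^{p-1}\big(w(x)\zeta^p(x)-w(y)\zeta^p(y)\big).
$$
For $|x|\ge R$ we have $Z\ge-w^{p-1}(x)w(y)\zeta^p(y)$, which gives the last term after exchanging $x$ and $y$.

Suppose now that $|x|<R$ and $Z<0$. Then $\zeta(y)>\zeta(x)$ and $w(y)/w(x)>(\zeta(x)/\zeta(y))^p$. Consequently
\begin{align*}
w(x)-w(y)&\le p\,w(x)\,\frac{\zeta(y)-\zeta(x)}{\zeta(y)},\\
w(y)\zeta^p(y)-w(x)\zeta^p(x)&\le p\,w(x)\,\zeta^{p-1}(y)\,(\zeta(y)-\zeta(x)).
\end{align*}
Thus $Z\ge-p^pw^p(x)|\zeta(x)-\zeta(y)|^p$. Integration against $K$ gives the first term on the right.

$\bullet$ For general $k$, take a partition $(\tau_i)$ of $[t_1,t_2]$, use the constant level $k(\tau_i)$ on $[\tau_i,\tau_{i+1}]$, and add the inequalities. With $g(t,k)=\int G(u(t),k)\zeta^p\,dx$, the boundary terms add up to
$$
g(t_2,k(t_2))-g(t_1,k(t_1))-\sum_i\int_{\tau_i}^{\tau_{i+1}}\partial_kg(\tau_{i+1},k(t))\,k'(t)\,dt .
$$
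The function $\partial_kg=-\int(b(u)-b(k))_+\zeta^p\,dx$ is continuous in $(t,k)$. As the mesh tends to zero we therefore obtain the first two terms of \eqref{energy}. We use Fatou's lemma for the third one and dominated convergence on the right-hand side.
\end{proof}

\subsection{A measure estimate}

For measurable sets we write $J(E,F)=\int_E\int_F|x-y|^{-N-sp}\,dy\,dx$. The next lemma is a local form of an observation of Savin and Valdinoci \cite{SaV}. It takes the place of the Sobolev inequality in all our iterations.

\begin{lemma}\label{lem.measure}
Let $B$ be a ball with radius in $[1,2]$ and let $E'\subset E\subset B$. Then
$$
|E'|\le C|E|^\kappa\big(J(E',B\setminus E)+|E'|\big).
$$
\end{lemma}

\begin{proof}
We may assume that $0<|E|\le c$ with $c$ small, since otherwise there is nothing to prove. For a suitable $\rho=C|E|^{1/N}\le1$ and every $x\in B$ we have $|B\cap B_\rho(x)|\ge2|E|$. Hence
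$$
\int_{B\setminus E}|x-y|^{-N-sp}\,dy\ge|E|\,\rho^{-N-sp}=c\,|E|^{-\kappa}.
$$
It remains to integrate over $x\in E'$.
\end{proof}

\section{Lower parabolic estimate}\label{sec.lower}

In this section we prove Theorem \ref{thm.L}. By \eqref{scaling} we may take $x_0=0$ and $r=\lambda=1$. We will fix first a small constant $c_1\le1$ and a large constant $C_1$, and afterwards $\nu$. We put
$$
L=2(C_1+1+2^q),\qquad C_*=L/c_1 .
$$

\noindent I. {\sl Construction of the level.} Let $f$ be the constant multiple of $T_+$ with $\int_{t_1}^{t_2}f=L$. By hypothesis $0\le f\le c_1T_+$. The function
$$
\Phi(t)=\int_{t_1}^t\Big(\frac f2-C_1T_--\frac1\nu\Big)
$$
satisfies $\Phi(t_1)=0$ and $\Phi(t_2)\ge2^q$. Let $t_*<t_2$ be a point where it attains its minimum on $[t_1,t_2]$. For $t_*\le t\le t_2$ we define $k(t)\ge0$ by
$$
k^q(t)=\int_{t_*}^t(f-C_1T_-)=\frac12\int_{t_*}^tf+\big(\Phi(t)-\Phi(t_*)\big)+\frac{t-t_*}{\nu}.
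$$
The three terms on the right are nonnegative. It follows that
$$
k(t_*)=0,\qquad k(t_2)\ge2,\qquad \frac{t-t_*}{\nu}\le k^q(t)\le L,
$$
and that $k^q(t')\le\int_{t_*}^tf\le2k^q(t)$ for $t_*\le t'\le t$. In particular $k$ is locally absolutely continuous in $(t_*,t_2]$, and
\begin{equation}\label{small}
\int_{t_*}^tk^p\le C(t-t_*)k^p(t)\le C\nu\,k^{q+p}(t)\le C\nu L^{m}\,k^{q+1}(t).
\end{equation}

\noindent II. {\sl The tail compensates the growth of the level.} For $j\ge0$ put
$$
k_j=\tfrac12(1+2^{-j})k,\qquad B^j=B_{1+2^{-j-1}},\qquad E_j(t)=\{x\in B^j:u(x,t)\le k_j(t)\}.
$$
We apply Lemma \ref{lem.energy} to $-u$, with the level $-k_j$ and a cutoff between $B^{j+1}$ and $B^j$. Now $w=(k_j-u)_+$, and $G$ becomes $G_j=\int_u^{k_j}(k_j-\sigma)_+b'(\sigma)\,d\sigma$. In $B_2$ we have $w\le k$ and $G_j\le k^{q+1}$. We estimate three quantities at a point $x$ where $w\zeta>0$.

First, $k_j^q-u^q$ lies between $\min\{1,q\}k_j^{q-1}w$ and $\max\{1,q\}k_j^{q-1}w$. The motion of the level therefore contributes to the right-hand side the amount
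\begin{equation}\label{L1}
k_j'\,(k_j^q-u^q)\le(Cf-cC_1T_-)\,w\le(Cc_1T_+-cC_1T_-)\,w .
\end{equation}
Second, $w\le k+u_-$ everywhere and $u_-=0$ in $B_2$, so that
\begin{equation}\label{L2}
\int_{\RN\setminus B^j}\frac{w^{p-1}(y)}{|x-y|^{N+sp}}\,dy\le C2^{aj}k^{p-1}+CT_- .
\end{equation}
Third, if $u(y)>k_j$ then $u(y)-u(x)$ is larger than both $w(x)$ and $u(y)-k_j$. Since $|x-y|\le2(1+|y|)$ and $u_+^{p-1}\le C(u-k_j)_+^{p-1}+Ck^{p-1}$, we get
\begin{equation}\label{L3}
\int_{\{u>k_j\}}\frac{(u(y)-u(x))^{p-1}}{|x-y|^{N+sp}}\,dy\ge\frac{w^{p-1}(x)}2\int_{\{u>k_j\}}\frac{dy}{|x-y|^{N+sp}}+cT_+-Ck^{p-1}.
\end{equation}

The constants $c,C$ in \eqref{L1}--\eqref{L3} do not depend on $j$, $c_1$, $C_1$ or $\nu$. We fix $c_1$ so that the term $cT_+$ in \eqref{L3} absorbs the positive term in \eqref{L1}. We fix $C_1$ so that the negative term in \eqref{L1} absorbs the term $CT_-$ in \eqref{L2}. Both tails then disappear from \eqref{energy}. As $w\ge2^{-j-2}k$ on $E_{j+1}$, we are left with
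\begin{equation}\label{L4}
\frac{d}{dt}\int G_j\zeta^p\,dx+c\,2^{-pj}k^p\,J(E_{j+1},B^{j+1}\setminus E_j)\le C2^{aj}k^p|E_j| .
\end{equation}

\noindent III. {\sl The iteration.} Let
$$
Y_j=\sup_{t_*<t\le t_2}|E_j(t)|,\qquad I_j(t)=\int_{t_*}^tk^p|E_j| .
$$
We have $G_j\ge c\,4^{-j}k^{q+1}$ on $E_{j+1}$, and $\int G_j\zeta^p\,dx\to0$ as $t\downarrow t_*$. Integrating \eqref{L4} we find
$$
k^{q+1}(t)\,|E_{j+1}(t)|+\int_{t_*}^tk^pJ(E_{j+1},B^{j+1}\setminus E_j)\le C2^{aj}I_j(t).
$$
The bound on the second term and Lemma \ref{lem.measure} give $I_{j+1}(t)\le C2^{aj}Y_j^\kappa I_j(t)$. By \eqref{small}, $I_j(t)\le C\nu Y_jk^{q+1}(t)$. The bound on the first term, with $j+1$ in place of $j$, now yields
$$
Y_{j+2}\le C\nu\,2^{aj}\,Y_j^{1+\kappa}.
$$
Since $Y_0\le|B_2|$, Lemma \ref{lem.iter}(i) shows that $Y_{2j}\to0$ if $\nu$ is small enough. Hence $u(\cdot,t_2)\ge k(t_2)/2\ge1$ a.e. in $B_1$. \qed

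\section{Upper parabolic estimates}\label{sec.upper}

In this section $m>m_c$. We introduce the exponents
$$
\ell_0=\max\{p,q+1\},\qquad
\ell_*=\begin{cases}p-1-q&\text{if }m\ge1,\\ (q+1-p)/\kappa&\text{if }m<1.\end{cases}
$$
The condition $m>m_1$ is equivalent to $\ell_*<p-1$. For $m<1$, the condition $m>m_c$ is equivalent to $\ell_*<q$. In all cases
\begin{equation}\label{exponents}
0<\ell_0-\ell_*\le q+1,\qquad p+\kappa(q+1)-\ell_0=\kappa(\ell_0-\ell_*).
\end{equation}

In the next two results $u$ is a subsolution in $B_2\times[t_1,t_2]$, nonnegative in this cylinder, and $t_2-t_1\le1$. We fix $1\le R-d<R\le7/4$ and write
$$
Q^\sigma=B_{R-\sigma}\times(t_1+\sigma,t_2),\qquad \widetilde Q^\sigma=B_{R-\sigma}\times(t_1,t_2),\qquad Q=Q^0 .
$$

\begin{lemma}\label{lem.sup}
There exist $C_0$ and $a_0$, depending only on the data, such that the following holds for every $k\ge1$ with $k^q\ge C_0d^{-a_0}\int_{t_1}^{t_2}T_+$.
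\begin{enumerate}
\item[(a)] If $k^{\ell_0-\ell_*}\ge C_0d^{-a_0}\big(1+\iint_Qu^{\ell_0}\big)$, then $u\le Ck$ in $Q^d$.
\item[(b)] If $u(\cdot,t_1)\le k$ in $B_R$ and $k^{q+1}\ge C_0d^{-a_0}\iint_Qu^p$, then $u\le Ck$ in $\widetilde Q^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
I. {\sl The levels.} For a constant $C_2\ge1$ to be chosen and for $h\ge k$, put
$$
f(t)=d^{-N-sp}T_+(t)+\frac1k\int_{B_R}u^p\,dx,\qquad k_h(t)=\Big(h^q+C_2\int_{t_1}^tf\Big)^{1/q}.
$$
If $C_0$ and $a_0$ are large, the hypotheses and \eqref{exponents} give $C_2\int_{t_1}^{t_2}f\le k^q$ in both cases. Thus $h\le k_h\le2^{1/q}h$. We write $U_h=\{(x,t):u(x,t)\ge k_h(t)\}$.

Let $d/2\le\sigma<\sigma+\ve\le d$. We apply Lemma \ref{lem.energy} with the level $k_h$ and a cutoff between $B'=B_{R-\sigma-\ve}$ and $B_{R-\sigma}$. For $x$ in the support of $\zeta$,
$$
\int_{\{|y|\ge R-\sigma\}}\frac{w^{p-1}(y)\,dy}{|x-y|^{N+sp}}\le Cd^{-N-sp}T_++C\ve^{-N-sp}\int_{B_R}u^{p-1}\,dy\le Cf+C\ve^{-a}k^{p-1}.
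$$
Here we used $Au^{p-1}\le u^p/k+A^pk^{p-1}$ with $A=\ve^{-N-sp}$. It is important that the coefficient of $f$ does not depend on $\ve$. Considering separately the cases $u\le2k_h$ and $u>2k_h$, we also have
$$
w\le Ck_h^{1-q}(u^q-k_h^q)_++Ck^{-q}G(u,k_h).
$$
Since $k_h'=C_2k_h^{1-q}f/q$, we can fix $C_2$ so that the second term of \eqref{energy} absorbs the first part of $Cfw$. Denoting by $D_h$ the third term of \eqref{energy}, we obtain
\begin{equation}\label{U1}
\frac{d}{dt}\int G\zeta^p\,dx+D_h\le C\ve^{-a}\int_{B_{R-\sigma}\cap\{u\ge k_h\}}u^p\,dx+Ck^{-q}f\int G\zeta^p\,dx .
\end{equation}
The last term is removed by the factor $\exp(-Ck^{-q}\int_{t_1}^tf)$, which lies between $c$ and $1$.

\smallskip

\noindent II. {\sl Proof of (a).} Put $Y(h,\sigma)=\iint_{U_h\cap Q^\sigma}u^{\ell_0}$. We multiply \eqref{U1} also by a cutoff in time with slope $1/\ve$. Since $G\le u^{q+1}$ and $u\ge1$ on $U_h$, we get
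\begin{equation}\label{U2}
\sup_{t>t_1+\sigma+\ve}\int_{B'}G(u,k_h)\,dx+\int_{t_1+\sigma+\ve}^{t_2}D_h\,dt\le C\ve^{-a}Y(h,\sigma).
\end{equation}
Let $h'=(1+\ve)h$ and $h''=(1+2\ve)h$. The gaps $k_{h'}-k_h$ and $k_{h''}-k_{h'}$ are at least $c\ve h$. Let $E(t)$ and $E'(t)$ be the slices of $U_{h'}$ and $U_{h''}$ in $B'$. Then
$$
G(u,k_h)\ge c\ve^2h^{q+1}\ \text{ on }E,\qquad D_{h'}\ge c(\ve h)^pJ(E',B'\setminus E).
$$
Moreover $|U_{h''}\cap Q^{\sigma+\ve}|\le h^{-p}Y(h,\sigma)$. Using \eqref{U2} for $h$ and for $h'$, and then Lemma \ref{lem.measure}, we find
$$
|U_{h''}\cap Q^{\sigma+\ve}|\le C\ve^{-a}h^{-p-\kappa(q+1)}Y(h,\sigma)^{1+\kappa}.
$$
We apply this with $2^ih$ in place of $h$, for $i\ge0$. On $U_{2^ih''}\setminus U_{2^{i+1}h''}$ we have $u\le C2^ih$. By \eqref{exponents} the resulting series converges, and
$$
Y\big((1+2\ve)h,\sigma+\ve\big)\le C\ve^{-a}k^{-\kappa(\ell_0-\ell_*)}Y(h,\sigma)^{1+\kappa}.
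$$

Now take $\ve_j=2^{-j-2}d$, and define $\sigma_0=d/2$, $\sigma_{j+1}=\sigma_j+\ve_j$, $h_0=k$ and $h_{j+1}=(1+2\ve_j)h_j$. Then $\sigma_j<d$ and $h_j\le3k$. If $C_0$ and $a_0$ are large, Lemma \ref{lem.iter}(i) gives $Y(h_j,\sigma_j)\to0$. This proves (a).

\smallskip

\noindent III. {\sl Proof of (b).} Here $G(u,k_h)$ vanishes in $B_R$ at the time $t_1$, so no cutoff in time is needed. Step II then applies with $\widetilde Q^\sigma$ in place of $Q^\sigma$ and with $p$ in place of $\ell_0$. The exponent $\kappa(\ell_0-\ell_*)$ becomes $\kappa(q+1)$.
\end{proof}

\begin{proposition}\label{pro.sup}
Assume that $\int_{t_1}^{t_2}T_+\le A$.
\begin{enumerate}
\item[(a)] If $\iint_Qu^\ell\le A$ for some $\ell\in(\ell_*,\ell_0]$, then $u\le H$ in $Q^d$.
\item[(b)] If $m<1$ and $u(\cdot,t_1)\le A$ in $B_R$, then $u\le H$ in $\widetilde Q^d$.
\end{enumerate}
The constant $H$ depends only on the data, $A$, $d$ and, in case (a), $\ell$.
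\end{proposition}

\begin{proof}
(a) Since $u\in L^{\ell_0}(Q)$, Lemma \ref{lem.sup} shows that $S(\sigma)=\sup_{Q^\sigma}u$ is finite for $\sigma>0$. For $d/2\le\sigma<\sigma'\le d$ we apply the lemma in $Q^\sigma$, where $\iint u^{\ell_0}\le A\,S(\sigma)^{\ell_0-\ell}$. With constants that now also depend on $A$ and $\ell$, this gives
$$
S(\sigma')\le C(\sigma'-\sigma)^{-a}\big(1+S(\sigma)^\vartheta\big),\qquad\vartheta=\frac{\ell_0-\ell}{\ell_0-\ell_*}<1 .
$$
We conclude by Young's inequality and Lemma \ref{lem.iter}(ii). The proof of (b) is the same, with $\widetilde Q^\sigma$ and $\vartheta=p/(q+1)<1$.
\end{proof}

If $m>m_1$ we may take $\ell=p-1$, and $\iint_Qu^{p-1}$ is controlled by the tail. With $R=3/2$ and $d=\tau_0/2$ we obtain a converse of Theorem \ref{thm.L}.

\begin{corollary}\label{cor.sup}
Let $m>m_1$, $A>0$ and $\tau_0\in(0,1]$. There is $H\ge1$, depending only on the data, $A$ and $\tau_0$, with the following property. If $u$ is a subsolution in $B_2\times[-\tau_0,0]$, nonnegative in this cylinder, and $\int_{-\tau_0}^0T_+\le A$, then $u(\cdot,0)\le H$ in $B_1$.
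\end{corollary}

\section{The Harnack inequality}\label{sec.H}

We now prove Theorem \ref{thm.H}. By \eqref{scaling} we may take $x_0=0$, $t_0=0$, $r=1$, and give $\lambda$ any convenient value that depends only on the data. It is then enough to find $\mu>0$ and $\tau_1>0$, depending only on the data, such that
\begin{equation}\label{goal}
0\le t_1\le\tau_1,\quad\int_{-\tau}^{t_1}T_-\le\mu^q\qquad\Longrightarrow\qquad u(\cdot,t_1)\ge\mu\ \text{ in }B_1 .
\end{equation}
Indeed, \eqref{H} follows with $C=\lambda/\mu$ and $\delta=\tau_1/\tau$.

\subsection{Case $m>m_1$}

\noindent$\bullet$ Let $m_1<m\le1$. Take $H$ from Corollary \ref{cor.sup} with $A=C_*$ and $\tau_0=\nu/2$, and normalize $\lambda=2H$. Then $\tau=\lambda^{q+1-p}\ge1$, so the corollary applies. Its conclusion is false, hence $\int_{-\nu/2}^0T_+>C_*$. Theorem \ref{thm.L}, used on $[-\nu/2,t_1]$ at the height $1$, gives \eqref{goal} with $\mu=1$ and $\tau_1=\nu/2$.

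\smallskip

\noindent$\bullet$ Let $m>1$. We normalize $\lambda=1$, so that $\tau=1$. Take $H$ from Corollary \ref{cor.sup} with $A=\tau_0=1$. Put $h=1/(2H)$ and fix $\rho\in(0,1/2]$ with $h^{q+1-p}\rho^{sp}\le1$. There is $x_1\in B_1$ such that $\sup_{B_\rho(x_1)}u(\cdot,0)>1/2=Hh$. The corollary, scaled to the height $h$ and the radius $\rho$, shows that
$$
h^q<\int_{-1}^0T_+(t;x_1,\rho)\,dt\le(2/\rho)^{N+sp}\int_{-1}^0T_+(t)\,dt .
$$
Thus $\int_{-1}^0T_+\ge c$. Since $q+1-p<0$, we can choose $\mu\in(0,1)$ with $C_*\mu^q\le c$ and $\nu\mu^{q+1-p}\ge2$. Theorem \ref{thm.L}, used on $[-1,t_1]$ at the height $\mu$, gives \eqref{goal} with $\tau_1=1$. \qed

\subsection{Case $m_c<m\le m_1$}

In this range $p-1\le\ell_*<q$, so the tail does not control the integral needed in Proposition \ref{pro.sup}. We fix an exponent $\gamma$, depending only on the data, with
$$
\max\{\ell_*,q-1\}<\gamma<q .
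$$
The missing bound is given by the following lemma, whose proof we postpone.

\begin{lemma}[Gain of integrability]\label{lem.gain}
For $A>0$ and $d\in(0,1/8]$ there exist $\eta>0$ and $A'$, depending only on the data, $A$ and $d$, with the following property. Let $u$ be a supersolution in $B_2\times[t_1,t_2]$, nonnegative in this cylinder, with $d<t_2-t_1\le1$. If
$$
\int_{t_1}^{t_2}(T_++T_-)\,dt\le A\qquad\text{and}\qquad\int_{B_2}u^{p-1}(x,t_2)\,dx\le\eta,
$$
then $\int_{t_1}^{t_2-d}\int_{B_{3/2}}u^\gamma\,dx\,dt\le A'$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm.H} for $m_c<m\le m_1$]
Put $\tau_0=\nu/2$, $A=C_*+1$, $d=\tau_0/8$, and take $\eta$ from the lemma. Consider any solution in $B_2\times[-\tau_0,0]$, nonnegative there, such that
\begin{equation}\label{alt}
\int_{-\tau_0}^0(T_++T_-)\,dt\le A,\qquad\int_{B_2}u^{p-1}(x,t')\,dx\le\eta\ \text{ for some }t'\in(-\tau_0/4,0).
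\end{equation}
The lemma, used on $[-\tau_0,t']$, bounds the integral of $u^\gamma$ over $B_{3/2}\times(-\tau_0,-\tau_0/2)$. Part (a) of Proposition \ref{pro.sup} then bounds $u(\cdot,-\tau_0/2)$ in $B_{5/4}$, and part (b) carries this bound forward in time. So \eqref{alt} implies $u(\cdot,0)\le H$ in $B_1$, with $H\ge1$ depending only on the data.

We normalize $\lambda=2H$. Then $\tau\ge1$, and \eqref{alt} must fail for our solution. Let $\mu\in(0,1]$ be a constant to be chosen, put $\tau_1=\nu\mu^{q+1-p}/8\le\tau_0/4$, and assume the left side of \eqref{goal}.

If the first condition in \eqref{alt} fails, then $\int_{-\tau_0}^0T_+\ge C_*$. Theorem \ref{thm.L} on $[-\tau_0,t_1]$ gives $u(\cdot,t_1)\ge1$ in $B_1$.

If the second one fails, then $T_+\ge c\eta$ a.e. in $(-\tau_0/4,0)$. Therefore
$$
\int_{-\tau_1}^0T_+\,dt\ge c\,\eta\,\nu\,\mu^{q+1-p}\ge C_*\mu^q,
$$
provided $\mu$ is small, because $p>1$. Theorem \ref{thm.L} on $[-\tau_1,t_1]$ gives $u(\cdot,t_1)\ge\mu$ in $B_1$. This proves \eqref{goal}.
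\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.gain}]
We test with a negative power of the solution, as in \cite{Moser}. The resulting inequality is superlinear and cannot be closed by interpolation. For this reason we truncate the solution and raise the truncation step by step. Constants may depend on $A$ and $d$.

\smallskip

\noindent I. {\sl The test function.} Let $\alpha=q-\gamma\in(0,1)$, $k\ge4$, $z=1+u$, and
$$
\phi(\sigma)=\big((1+\sigma_+)^{-\alpha}-k^{-\alpha}\big)_+,\qquad G(u)=\int_0^u\phi(\sigma)b'(\sigma)\,d\sigma .
$$
In $B_2$ we have
\begin{equation}\label{G}
c\min\{z,k\}^\gamma\le1+G(u)\le C\min\{z,k\}^\gamma .
\end{equation}
For the upper bound, note that $\phi(\sigma)\le\sigma^{-\alpha}$ and that $\phi$ vanishes for $\sigma\ge k$. For the lower bound, note that $G(u)\ge\phi(u)u^q\ge cz^\gamma$ when $2\le z\le k/2$, and that $G$ is nondecreasing.

Let $\zeta$ be a cutoff between $B'=B_{R-\ve}$ and $B_R$. By Lemma \ref{lem.chain}, the derivative of $\int G(u)\zeta^p\,dx$ is at least the integral of $ZK$ over $\{u(x)>u(y)\}$, where
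$$
Z=(u(x)-u(y))^{p-1}\big(\phi(u(y))\zeta^p(y)-\phi(u(x))\zeta^p(x)\big).
$$
Suppose that $Z<0$. Then $\zeta(x)>\zeta(y)$ and $\phi(u(x))>0$. If $u(y)\ge0$, we have
$$
\Big(\frac{\zeta(y)}{\zeta(x)}\Big)^p<\frac{\phi(u(x))}{\phi(u(y))}\le\Big(\frac{z(y)}{z(x)}\Big)^\alpha,
\qquad\text{so}\qquad
u(x)-u(y)\le\frac p\alpha\,z(x)\,\frac{\zeta(x)-\zeta(y)}{\zeta(x)} .
$$
The second factor of $Z$ is at least $-p\,\zeta^{p-1}(x)(\zeta(x)-\zeta(y))$. Therefore
$$
Z\ge-Cz^{p-1}(x)|\zeta(x)-\zeta(y)|^p .
$$
If $u(y)<0$, then $|y|\ge2$ and $\zeta(y)=0$. The same bound holds in this case with the additional term $-Cu_-^{p-1}(y)\zeta^p(x)$.

On the other hand, let $E=B'\cap\{z>k/2\}$ and $E'=B'\cap\{z>k\}$. For $x\in E'$ and $y\in B'\setminus E$ we have $Z\ge ck^{p-1-\alpha}$. Altogether,
\begin{equation}\label{M1}
\frac{d}{dt}\int G(u)\zeta^p\,dx\ge c\,k^{p-1-\alpha}J(E',B'\setminus E)-C\ve^{-p}(1+T_++T_-).
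\end{equation}

\noindent II. {\sl A first bound.} For $j\ge2$ put $\sigma_j=d(1-1/j)$ and
$$
P_j=B_{13/8-\sigma_j}\times(t_1,t_2-\sigma_j),\qquad F_j=\iint_{P_j}\min\{z,2^j\}^\gamma\,dx\,dt .
$$
We integrate \eqref{M1} from $t$ to $t_2$, with $k=2^j$ and a cutoff between $B_{13/8}$ and $B_{7/4}$. At the time $t_2$ we use $\min\{z,k\}^\gamma\le2^\gamma+k^\gamma u^{p-1}$. By \eqref{G},
\begin{equation}\label{M2}
F_j\le C_3(1+2^{j\gamma}\eta),
\end{equation}
where $C_3$ does not depend on $j$ or $\eta$.

\smallskip

\noindent III. {\sl Raising the truncation.} We use \eqref{M1} again with $k=2^j$, now with a cutoff between the bases of $P_{j+1}$ and $P_j$, so that $\ve=d/(j(j+1))$. We multiply by a cutoff in time that equals $1$ up to $t_2-\sigma_{j+1}$ and vanishes at $t_2-\sigma_j$. This gives
$$
k^\gamma\sup_t|E(t)|+k^{p-1-\alpha}\int J(E',B'\setminus E)\,dt\le Cj^a(1+F_j),
$$
where $t$ ranges over $(t_1,t_2-\sigma_{j+1})$. We also have $k^{p-1-\alpha}\int|E'|\,dt\le\iint_{P_j}z^{p-1}\le C$. By Lemma \ref{lem.measure},
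$$
|P_{j+1}\cap\{z>k\}|\le Cj^a\,k^{-\kappa\gamma-(p-1-\alpha)}(1+F_j)^{1+\kappa}.
$$
Now $F_{j+1}\le F_j+(2k)^\gamma|P_{j+1}\cap\{z>k\}|$ and $\gamma+\alpha-(p-1)=\kappa\ell_*$. Hence
$$
F_{j+1}\le F_j+C_4\,j^a\,2^{-\kappa(\gamma-\ell_*)j}(1+F_j)^{1+\kappa}.
$$
Since $\gamma>\ell_*$, there is $j_0\ge2$ such that
$$
C_4(2+2C_3)^{1+\kappa}\sum_{j\ge j_0}j^a2^{-\kappa(\gamma-\ell_*)j}\le1 .
$$
We choose $\eta=2^{-j_0\gamma}$. Then $F_{j_0}\le2C_3$ by \eqref{M2}, and by induction $F_j\le2C_3+1$ for all $j\ge j_0$. Every $P_j$ contains $B_{3/2}\times(t_1,t_2-d)$, so the lemma follows by monotone convergence.
\end{proof}

\section{The Cauchy problem}\label{sec.Cauchy}

Here we prove Theorem \ref{thm.B}. After the scaling \eqref{scaling} with $r=R$ and $\mu^q=MR^{-N}$, we may assume that $M=t_0=1$ and that $u(\cdot,0)$ vanishes outside $B_1$.

\smallskip

\noindent I. {\sl Smoothing.} Let $0<t\le1$ and $0<\lambda<\sup u(\cdot,t)$, and define $r$ by $\lambda^{q+1-p}r^{sp}=t$. By Theorem \ref{thm.H}, $u(\cdot,t)\ge c\lambda$ in some ball of radius $r$. Therefore
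\begin{equation}\label{mass}
M\ge c\,\lambda^qr^N=c\,t^{1/\kappa}\,\lambda^{q(\kappa+m-1)/\kappa}.
\end{equation}
This means that $u^q(\cdot,t)\le Ct^{-N\beta}$.

\smallskip

\noindent II. {\sl The upper bound.} We extend $u$ by zero to $t<0$. The extension is a solution in $\{|x|>1\}$ for all $t\le1$. Given $|x_0|\ge2$, we apply Corollary \ref{cor.sup} with $A=\tau_0=1$, scaled to the radius $r=|x_0|/4$ and to the height defined by $\mu^q=\int_0^1T_+(t;x_0,r)\,dt$. Since $r+|y-x_0|\ge c(|x_0|+|y|)$, we obtain
\begin{equation}\label{far}
u^q(x,t)\le C\int_0^1\!\int_{\RN}\frac{u^{p-1}(y,t')}{(|x|+|y|)^{N+sp}}\,dy\,dt'\qquad\text{for }|x|\ge2,\ t\le1 .
\end{equation}
We claim that $\int_0^1\int_{\RN}u^{p-1}\le C$. If $m\ge1$, Step I gives $\int u^{p-1}\,dx\le Ct^{-N\beta(m-1)}$, and $N\beta(m-1)<1$.

Let $m<1$. Then $u^{p-1}\le1+u^q$, which bounds the integral over $B_2$ and also the right side of \eqref{far}. So the estimate
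$$
u^q(x,t)\le C|x|^{-\theta}\qquad\text{for }|x|\ge2,\ t\le1,
$$
holds with $\theta=0$. If it holds for some $\theta\in[0,N/m)$, then \eqref{far} gives it with $sp+m\theta$ in place of $\theta$. The fixed point $sp/(1-m)$ of this map is larger than $N/m$, precisely because $m>m_1$. After finitely many steps we reach an exponent $\theta>N/m$; if the value $N/m$ occurs, we decrease it slightly before the last step. This proves the claim.

By \eqref{far}, $u^q(x,t)\le C|x|^{-N-sp}$ for $|x|\ge2$ and $t\le1$. Together with Step I this is the upper bound of the theorem.

\smallskip

\noindent III. {\sl The lower bound.} By Step II, a fixed ball $B_{R_1}$ contains half of the mass for all $t\le1$. Since $u\le C$ for $1/2\le t\le1$, we get $\int_{B_{R_1}}u^{p-1}\,dx\ge c$ at these times. Hence $T_+(t;0,r)\ge c\,r^{-N-sp}$ for all $r\ge1$.

Put $\lambda^q=\ve r^{-N-sp}$. Then
$$
\lambda^{q+1-p}r^{sp}=\ve^{1-m}r^{(N+sp)(m-m_1)}\ge\ve^{1-m}.
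$$
We use Theorem \ref{thm.L} on the interval of length $h=\min\{1/2,\nu\ve^{1-m}\}$ that ends at $t=1$. Its hypothesis on the tail holds if $ch\ge C_*\ve$, which is true for a small $\ve$ depending only on the data. We conclude that $u^q(\cdot,1)\ge\ve r^{-N-sp}$ in $B_r$ for every $r\ge1$. \qed

\section{Counterexamples}\label{sec.counter}

\noindent{\bf The range $m\le m_c$.} Let $p=2$, $\cL=(-\Delta)^s$ and $0<m\le m_c$. We use the following facts from \cite[Theorems 2.3 and 2.4]{DPQRV}. For nonnegative and nontrivial data in $L^1\cap L^\infty$, the FPME has a bounded weak solution $\varrho\in C([0,\infty);L^1)$ with $\varrho^m\in L^2_{\rm loc}((0,\infty);\dot H^s)$. Its mass does not increase, and it is positive and continuous until its extinction time. If $m=m_c$ the mass is conserved, so there is no extinction.

The function $u=\varrho^m$ is a solution in our sense for $t>0$. Suppose that Theorem \ref{thm.H} were true, if only for $t_1=t_0$. Taking $\lambda=u(x_0,t_0)$ and $\tau=t_0/2$, we would get as in \eqref{mass}
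$$
t_0^{1/\kappa}\,\varrho(x_0,t_0)^{(m-m_c)/\kappa}\le C\|\varrho(0)\|_1
$$
for all $x_0$ and all $t_0$ before extinction. For $m<m_c$ this contradicts $\inf\varrho(\cdot,t_0)=0$. For $m=m_c$ it is false when $t_0$ is large.

\medskip

\noindent{\bf Earlier times.} Let $p>1$ and $q>0$. Put $K(x,y)=K(y,x)=|y|^{-N-sp}$ if $|x|<2$ and $|y|\ge4$, and $K(x,y)=|x-y|^{-N-sp}$ for all other pairs. This kernel satisfies \eqref{kernel}. For a bounded function $g\ge0$ with compact support, define
$$
u(x,t)=h(t)+g(t)\,{\bf 1}_{\{|x|\ge4\}},\qquad h^q(t)=\int_{\{|y|\ge4\}}\frac{dy}{|y|^{N+sp}}\;\int_{-\infty}^tg^{p-1}.
$$
Substitution in \eqref{weak} shows that $u$ is a nonnegative solution in $B_2$ for all times. Given $\ve>0$, we can choose $g$ supported in $(-\ve,0)$ so that $h(0)=1$. Then $u(\cdot,0)=1$ and $u(\cdot,-\ve)=0$ in $B_2$. Thus \eqref{H} cannot be extended to any interval of times $t_1<t_0$. This agrees with the failure, found in \cite{LW}, of time-insensitive estimates for local solutions of linear equations.

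\section{Appendix}

\subsection{The chain rule}

We prove Lemma \ref{lem.chain} by the convexity argument of Alt and Luckhaus \cite{AL}. The statement for supersolutions follows from the one for subsolutions by a change of sign. Since $\phi$ is nondecreasing,
$$
G(\sigma)-G(\sigma')\le\phi(\sigma)\big(b(\sigma)-b(\sigma')\big)\qquad\text{for all }\sigma,\sigma'.
$$
Put $\psi(t)=\phi(u(t))\zeta^p$ and $g(t)=\int G(u(t))\zeta^p\,dx$. The function $g$ is continuous, since $|G(\sigma)|\le C(1+|\sigma|^{q+1})$. For a.e. $t$ we may use $\psi(t)$ in \eqref{weak} on the interval $[t-h,t]$, and we get
$$
g(t)-g(t-h)+\int_{t-h}^t\cE_{t'}(u(t'),\psi(t))\,dt'\le0 .
$$
We integrate over $t\in(t_1+h,t_2)$ and divide by $h$. As $h\to0$, the first two terms tend to $g(t_2)-g(t_1)$. The last one becomes
$$
\int_{t_1}^{t_2}\cE_{t'}(u(t'),\psi_h(t'))\,dt',\qquad\psi_h(t')=\frac1h\int_{(t',t'+h)\cap(t_1+h,t_2)}\psi(t)\,dt .
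$$
We have $\psi_h\to\psi$ in $L^p(t_1,t_2;W^{s,p})$. Moreover $\psi_h(t')\to\psi(t')$ in $L^1$ for each $t'\in(t_1,t_2)$, with a uniform bound. Choose an open set $\Omega'\Subset\Omega$ containing the support of $\zeta$. For functions $\varphi$ that vanish outside this support,
$$
|\cE_t(u,\varphi)|\le C\|u\|_{W^{s,p}(\Omega')}^{p-1}\|\varphi\|_{W^{s,p}}+C(T_++T_-)\|\varphi\|_{L^1},
$$
with $C$ depending also on these sets. This allows us to pass to the limit. \qed

\subsection{Two iteration lemmas}

The following facts are Lemmas 7.1 and 6.1 of \cite{Giusti}.

\begin{lemma}\label{lem.iter}
Let $D,a,\kappa>0$.
\begin{enumerate}
\item[(i)] If $Y_j\ge0$, $Y_{j+1}\le D\,2^{aj}Y_j^{1+\kappa}$ and $DY_0^\kappa\le2^{-a/\kappa}$, then $Y_j\to0$.
\item[(ii)] Let $S\ge0$ be bounded on $[d/2,d]$, and let $S(\sigma')\le\frac12S(\sigma)+D(\sigma'-\sigma)^{-a}$ whenever $\sigma<\sigma'$. Then $S(d)\le C(a)Dd^{-a}$.
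\end{enumerate}
\end{lemma}

\section*{Comments and open problems}

\noindent$\bullet$ Our constants are not uniform as $s\to1$. In view of the traveling waves of Section 1.1, this is to be expected for $m\ge1$. We do not know a version with waiting time that is stable in this limit when $m\ne1$.

\noindent$\bullet$ The necessity of $m>m_c$ has been shown only for $p=2$. The same argument works for other values of $p$ whenever positive solutions with the same mass properties are available.

\noindent$\bullet$ For linear equations posed in the whole space, the inequality also holds backward in time \cite{LW}. The second example of Section \ref{sec.counter} does not exclude this for $m\ne1$.

\noindent$\bullet$ For $m_c<m\le m_1$ the Barenblatt solutions have a different decay \cite{V1}. We have not treated the analogue of Theorem \ref{thm.B} in that range.

\end{document}
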